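\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cl}{\mathbb{C}l}
\newcommand{\Si}{\Sigma}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Dt}{\tilde{D}}
\newcommand{\DM}{D_M^{\Sigma N}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem 3.1}

\begin{document}

\title{A Short Proof of B\"ar's Extrinsic Bounds\\ for Dirac Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of B\"ar's upper bounds for the twisted Dirac
operator of a closed submanifold in a manifold with Killing spinors.
It works in every codimension and gives the full number of eigenvalues.
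The case-by-case identification of ambient spinors with twisted spinors
is not needed. Instead, we decompose one Clifford algebra in two ways
and count eigenvalues.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

An isometric immersion of a closed spin manifold gives upper bounds on
its small Dirac eigenvalues. Baum \cite{Baum} and Bunke \cite{Bunke}
obtained such bounds from index theory. B\"ar \cite{Baer} found sharp
ones by inserting Killing spinors of the ambient space into the min-max
principle.

To state his main theorem, let $Q$ be a connected Riemannian spin
manifold of dimension $n+m$, which need not be complete. For
$\alpha\in\C$ let $\nu$ be the dimension of the space of solutions of
the \emph{Killing equation}
\[
\nabla^Q_X\psi=\alpha\,X\cdot\psi\qquad\text{for all }X\in TQ .
\]
Put $\mu=\lceil\nu/2\rceil$ if $n$ and $m$ are both odd, and $\mu=\nu$
otherwise. Eigenvalues are always counted with multiplicity.

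\begin{maintheorem}[{B\"ar \cite[Thm.~3.1]{Baer}}]
Let $\alpha\in\R$. Suppose the closed Riemannian spin manifold $M^n$ is
isometrically immersed in $Q$ with mean curvature vector $H$, and give
its normal bundle $N$ the induced spin structure. Then at least $\mu$
eigenvalues $\lambda$ of the Dirac operator $\DM$ on
$\Si M\otimes\Si N$ satisfy
\[
\lambda^2\le n^2\alpha^2+\frac{n^2}{4\,\vol(M)}\int_M|H|^2 .
\]
\end{maintheorem}

The difficulty is that the test spinors are sections of $\Si Q|_M$,
whereas the operator acts on $\Si M\otimes\Si N$. Most of the original
proof is spent on relating the two. The spinor module of $\R^{n+m}$ is
constructed from those of $\R^n$ and $\R^m$ in four cases, according to
the parities of $n$ and $m$. A second case distinction then compares
the Dirac operators \cite[Secs.~1 and 2]{Baer}. The later accounts of
Ginoux and Morel \cite[Sec.~2]{GM} and of Chen and Sun
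\cite[Sec.~2]{CS} also go through the four cases. For hypersurfaces
there is a well-known shortcut, the isomorphism
$\Cl_n\cong\Cl_{n+1}^0$; see e.g.\ \cite{HMZ}.

We will see that the two bundles do not have to be identified. Take the
whole Clifford algebra $\Cl_{n+m}$ as the fibre. The resulting Dirac
operator splits, up to signs, into copies of an operator on
$\Si Q|_M$, and it also splits into copies of $\DM$. The signs do not
affect $\lambda^2$. So the two eigenvalue counting functions are
proportional, and the factor is read off from dimensions. No
half-spinors, volume elements or explicit representations occur.
Parity enters only when the factor is evaluated.

The choice of test spinors and the formula for their derivative
(Lemma~\ref{gauss}, which we prove again) are B\"ar's. The product
decomposition of $\Cl_{n+m}$ is classical \cite{ABS}, and so is the use
of the Clifford algebra as a fibre \cite[Ch.~II.7]{LM}. The closest
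earlier work is that of Bayard, Lawn and Roth \cite[Rem.~1]{BLR}. They
use the real form of the multiplication map in Lemma~\ref{twice} to
set up a Weierstrass representation of submanifolds. The step added
here is the count in Lemma~\ref{count}. It leads back from the whole
algebra to ordinary spinors with the exact multiplicities.

For $\alpha\in i\R$, B\"ar \cite[Thm.~3.4]{Baer} finds $\mu$
eigenvalues with
$|\lambda|\le n(|\alpha|+\frac12\|H\|_{L^\infty(M)})$. The sharp
constant came later, from a formula for the square of the Dirac-Witten
operator.

\begin{theorem}[{Ginoux \cite[Thm.~1]{Ginoux}}]
A closed oriented hypersurface $M^n$ of hyperbolic space, with the
induced spin structure, has a Dirac eigenvalue with
\[
\lambda^2\le\frac{n^2}{4}\left(\|H\|_{L^\infty(M)}^2-1\right).
\]
\end{theorem}

We obtain B\"ar's imaginary estimate with Ginoux's constant
(Theorem~\ref{imag}) from the same first order identity as the real
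one.

Section~1 contains the two decompositions. In Section~2 we count
eigenvalues and differentiate the test spinors, and in Section~3 we
deduce the estimates. Section~4 is a supplement on hypersurfaces. The
proofs assume only textbook facts from \cite{LM}, which are stated where
they are used, and the min-max principle.

\section{Clifford Modules}

Let $\Cl_k$ be the complex Clifford algebra of $\R^k$, with
$v\cdot v=-|v|^2$, and let $\Cl_k^0$ be its even part. Fix a spinor
module $\Si_k$; it has dimension $2^{\lfloor k/2\rfloor}$. Write
$\Si_k'$ for the same space with all vectors acting with the opposite
sign. The algebra $\Cl_k$ is semisimple of dimension $2^k$, and each of
its irreducible modules is isomorphic to $\Si_k$ or $\Si_k'$
\cite[Ch.~I.4, I.5]{LM}. Hence, under left multiplication,
\begin{equation}\label{regular}
\Cl_k\ \text{is a direct sum of}\ r_k:=2^{\lceil k/2\rceil}\
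\text{modules of type}\ \Si_k\ \text{or}\ \Si_k' .
\end{equation}

Split $\R^{n+m}=\R^n\oplus\R^m$. The subalgebras $\Cl_n$ and $\Cl_m^0$
of $\Cl_{n+m}$ commute. Thus every $\Cl_{n+m}$-module is a module over
the ordinary tensor product
\[
A:=\Cl_n\otimes\Cl_m^0 .
\]
So is $\Si_n\otimes\Si_m$. From an $A$-module $V$ we obtain another
one, $V'$, by reversing the sign of the action of $\R^n$ and keeping
the action of $\Cl_m^0$. A module isomorphic to $V$ or $V'$ will be
called a \emph{signed copy} of $V$.

\begin{lemma}\label{twice}
The $A$-module $\Cl_{n+m}$ is a direct sum of $r_{n+m}$ signed copies
of $\Si_{n+m}$. It is also a direct sum of $r_nr_m$ signed copies of
$\Si_n\otimes\Si_m$.
\end{lemma}

\begin{proof}
Even elements act in the same way on $\Si_k$ and on $\Si_k'$. So
\eqref{regular} gives the first assertion, and it gives the second one
for $\Cl_n\otimes\Cl_m$ in place of $\Cl_{n+m}$. The linear map
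\[
\Cl_n\otimes\Cl_m\to\Cl_{n+m},\qquad x\otimes y\mapsto xy,
\]
is bijective, because it matches the bases of ordered monomials. It is
$A$-linear, because $(ax)(by)=(ab)(xy)$ for $a\in\Cl_n$ and
$b\in\Cl_m^0$.
\end{proof}

The ratio of the two numbers is
\[
\kappa:=\frac{r_nr_m}{r_{n+m}}
=2^{\lceil n/2\rceil+\lceil m/2\rceil-\lceil(n+m)/2\rceil}.
\]
It is $2$ if $n$ and $m$ are both odd, and $1$ otherwise. Thus
$\mu=\lceil\nu/\kappa\rceil$.

\section{Connections and Dirac Operators}

From now on $M$, $Q$ and $N$ are as in the introduction. The fibre
product of the spin structures of $TM$ and $N$ is a principal bundle
$P\to M$ with group $G=\Spin(n)\times\Spin(m)$. By the definition of
the induced spin structure, $P$ extends to the spin structure of
$TQ|_M$ under $G\to\Spin(n+m)$, $(g,h)\mapsto gh$. The Levi-Civita
connection of $M$ and the normal connection define a connection on $P$.

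On a finite-dimensional $A$-module $V$ the element $(g,h)\in G$ acts as
$g\otimes h$, and the multiplication $\R^n\times V\to V$ is
$G$-equivariant. Hence $P\times_GV$ carries a connection $\nabla$, a
parallel Clifford multiplication by $TM$, and a Dirac operator
\[
D_V=\sum_{i=1}^nX_i\cdot\nabla_{X_i},
\]
where $X_1,\dots,X_n$ is a local orthonormal frame of $TM$. Isomorphic
modules give conjugate operators. Moreover,
\begin{equation}\label{additive}
D_{V\oplus W}=D_V\oplus D_W,\qquad D_{V'}=-D_V,
\end{equation}
the latter because $G$ acts in the same way on $V$ and $V'$.

For $V=\Si_n\otimes\Si_m$ the operator $D_V$ is $\DM$. For
$V=\Si_{n+m}$ the bundle is $\Si Q|_M$, and we call the operator $\Dt$.
On both bundles $\nabla$ preserves the usual Hermitian metric and
vectors act skew-adjointly. Since $M$ is closed, both Dirac operators
are therefore essentially self-adjoint, with discrete spectrum and
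smooth eigensections \cite[Ch.~II.5, III.5]{LM}. Let $\cN(D,t)$ be the
total dimension of the eigenspaces of an operator $D$ for the real
eigenvalues with $\lambda^2\le t$.

\begin{lemma}\label{count}
For all $t$ we have $\cN(\Dt,t)=\kappa\,\cN(\DM,t)$.
\end{lemma}

\begin{proof}
By \eqref{additive} the number $\cN(D_V,t)$ is additive in $V$, and it
is the same for all signed copies of $V$. So Lemma~\ref{twice} gives
\[
r_{n+m}\,\cN(\Dt,t)=\cN(D_{\Cl_{n+m}},t)=r_nr_m\,\cN(\DM,t).\qedhere
\]
\end{proof}

Let $K$ be the space of restrictions to $M$ of solutions of the Killing
equation. The solutions are the parallel sections for the connection
$\nabla^Q_X-\alpha X\cdot{}$. A nonzero solution therefore has no
zeros, and $\dim K=\nu$. For real $\alpha$ this connection is metric,
so the solutions have constant length.

Write $II$ for the second fundamental form, so that
$nH=\sum_iII(X_i,X_i)$.

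\begin{lemma}\label{gauss}
Every $\psi\in K$ satisfies
\begin{equation}\label{triangle}
\Dt\psi+n\alpha\psi=\frac n2\,H\cdot\psi .
\end{equation}
\end{lemma}

\begin{proof}
Choose a local section of $P$, lying over a frame $X_1,\dots,X_{n+m}$
of $TM\oplus N$. In this trivialization the spinor connection of $Q$ in
a direction $X\in TM$ is \cite[Ch.~II.4]{LM}
\[
\nabla^Q_X\psi=\partial_X\psi+\frac12\sum_{a<b}
\langle\nabla^Q_XX_a,X_b\rangle\,X_a\cdot X_b\cdot\psi .
\]
The terms with $a\le n<b$ add up to
$\frac12\sum_{j\le n}X_j\cdot II(X,X_j)\cdot\psi$, and the remaining
ones form $\nabla_X\psi$. The Killing equation and the symmetry of $II$
now give
\begin{align*}
-n\alpha\psi=\sum_{i=1}^nX_i\cdot\nabla^Q_{X_i}\psi
&=\Dt\psi+\frac12\sum_{i,j=1}^nX_i\cdot X_j\cdot II(X_i,X_j)\cdot\psi\\
&=\Dt\psi-\frac n2\,H\cdot\psi .\qedhere
\end{align*}
\end{proof}

\section{The Estimates in Any Codimension}

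We write $\|\cdot\|$ for the $L^2$-norm over $M$.

\begin{theorem}\label{real}
If $\alpha\in\R$, then at least $\mu$ eigenvalues $\lambda$ of $\DM$
satisfy
\[
\lambda^2\le C:=n^2\alpha^2+\frac{n^2}{4\,\vol(M)}\int_M|H|^2 .
\]
\end{theorem}

\begin{proof}
Let $\psi\in K$. Multiplication by $H$ is skew-adjoint, so
$\operatorname{Re}\langle H\cdot\psi,\alpha\psi\rangle=0$. Since
$|\psi|$ is constant, \eqref{triangle} yields
\begin{equation}\label{norm}
\|\Dt\psi\|^2=n^2\alpha^2\|\psi\|^2+\frac{n^2}{4}\|H\cdot\psi\|^2
=C\,\|\psi\|^2 .
\end{equation}
By the min-max principle $\cN(\Dt,C)\ge\dim K=\nu$. By
Lemma~\ref{count} the integer $\cN(\DM,C)$ is at least $\nu/\kappa$,
hence at least $\mu$.
\end{proof}

This finishes the proof of the main theorem. For imaginary $\alpha$ a
different pair of terms in \eqref{triangle} is orthogonal.

\begin{theorem}\label{imag}
If $\alpha\in i\R$, then at least $\mu$ eigenvalues $\lambda$ of $\DM$
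satisfy
\[
\lambda^2\le\frac{n^2}{4}\|H\|_{L^\infty(M)}^2-n^2|\alpha|^2 ,
\]
and in particular
$|\lambda|\le n\left(|\alpha|+\frac12\|H\|_{L^\infty(M)}\right)$.
\end{theorem}

\begin{proof}
Let $\psi\in K$. The operator $\Dt$ is symmetric, so
$\operatorname{Re}(\Dt\psi,\alpha\psi)_{L^2}=0$. Now \eqref{triangle}
yields
\[
\|\Dt\psi\|^2+n^2|\alpha|^2\|\psi\|^2=\frac{n^2}{4}\|H\cdot\psi\|^2
\le\frac{n^2}{4}\|H\|_{L^\infty(M)}^2\|\psi\|^2 .
\]
Apply the min-max principle and Lemma~\ref{count} as before.
\end{proof}

\noindent\textbf{Example.}
The spinor bundles of Euclidean space, the unit sphere and hyperbolic
space are trivialized by Killing spinors, with $\alpha=0$, $\frac12$
and $\frac i2$ respectively. For these ambient spaces
$\nu=2^{\lfloor(n+m)/2\rfloor}$, and the theorems bound
$\mu=2^{\lfloor n/2\rfloor+\lfloor m/2\rfloor}$ eigenvalues.

\section{Hypersurfaces}

Let $m=1$, and let $M$ carry the spin structure induced from $Q$. Then
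$\Si N$ is a trivial line bundle with the trivial connection. So
Theorems~\ref{real} and~\ref{imag} are statements about the untwisted
Dirac operator $D_M$. In the three model spaces they read as follows.

\begin{corollary}
For a closed oriented immersed hypersurface $M^n$, at least
$2^{\lfloor n/2\rfloor}$ eigenvalues of $D_M$ satisfy
\[
\frac{4}{n^2}\,\lambda^2\le
\begin{cases}
\frac{1}{\vol(M)}\int_M|H|^2 & \text{in Euclidean space},\\[4pt]
\frac{1}{\vol(M)}\int_M|H|^2+1 & \text{in the unit sphere},\\[4pt]
\|H\|_{L^\infty(M)}^2-1 & \text{in hyperbolic space}.
\end{cases}
\]
\end{corollary}

B\"ar estimates further eigenvalues when $M$ is a boundary
\cite[Thm.~4.7]{Baer}. We keep his test space, but a symmetry takes the
place of his variational lemma \cite[Lemma~4.6]{Baer}. Number the
eigenvalues of $D_M$ so that $\lambda_1^2\le\lambda_2^2\le\cdots$.

\begin{theorem}\label{boundary}
Let $\alpha\in\R$, and suppose that $M$ is the smooth boundary of a
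relatively compact open set $\Omega\subset Q$. Put $L=2\nu/\kappa$.
Then, with $C$ as in Theorem~\ref{real},
\[
\lambda_j^2+\lambda_{L+1-j}^2\le 2C\qquad\text{for }j=1,\dots,L .
\]
\end{theorem}

\begin{proof}
Let $Z$ be the outer unit normal. Solutions $\varphi,\psi$ of the
Killing equation are eigenspinors of the Dirac operator $D_Q$ for the
real eigenvalue $-(n+1)\alpha$. Green's formula \cite[Ch.~II.5]{LM}
gives
\[
\int_M\langle Z\cdot\varphi,\psi\rangle
=\int_\Omega\bigl(\langle D_Q\varphi,\psi\rangle
-\langle\varphi,D_Q\psi\rangle\bigr)=0 .
\]
Hence $K$ and $Z\cdot K$ are orthogonal in $L^2$.

Multiplication by $Z$ is unitary and commutes with $\nabla$. It
anticommutes with tangent vectors, and therefore with $\Dt$. By
\eqref{norm} the Hermitian form $q(\psi)=\|\Dt\psi\|^2-C\|\psi\|^2$
vanishes on both summands of $K\oplus Z\cdot K$. The unitary map
$\mathrm{id}\oplus(-\mathrm{id})$ thus carries $q$ to $-q$. So the
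eigenvalues $t_1\le\dots\le t_{2\nu}$ of $q$ on this space satisfy
$t_l+t_{2\nu+1-l}=0$.

By Lemma~\ref{count} the $l$-th eigenvalue of $\Dt^2$ is
$\lambda_{\lceil l/\kappa\rceil}^2$. By the min-max principle it is at
most $C+t_l$. Add these inequalities for $l=\kappa j$ and
$l=2\nu+1-\kappa j$.
\end{proof}

\noindent\textbf{Remark.}
We have $L=2\mu$, the number stated in \cite[Thm.~4.7]{Baer}, unless
$n$ and $\nu$ are both odd. That exception does not arise in the model
spaces. When it does arise, the test space accounts for $2\mu-1$
eigenvalues, and we claim no more. The comparison with Laplace
eigenvalues in \cite[Sec.~5]{Baer} is not treated here.

\end{document}
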